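\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\frko}{\mathfrak o}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bfs}{\mathbf s}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\EGK}{\mathrm{EGK}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local densities and Gross-Keating invariants]
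{On Cho's theorem on local densities and Gross-Keating invariants:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Cho proved that the local density of a quadratic lattice $L$ over an
unramified finite extension of $\ZZ_2$ is determined by the Gross-Keating
invariant of $L\oplus -L$ and the truncated extended GK data of the lattices
$L\cap 2^iL^\sharp$. His proof rests on a density formula obtained from smooth
group schemes and on the reduced forms of Ikeda and Katsurada.

In this paper we give a short proof which needs neither. We compute the density
in terms of Gauss sums by an induction with three cases, and we read each term
of the result directly from the definition of the Gross-Keating invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gross-Keating invariant first appeared in \cite{GK}, for ternary forms, in
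a formula for the intersection numbers of modular correspondences. Ikeda and
Katsurada developed its theory in arbitrary rank \cite{IK1}. They added signs to
it, obtaining the extended GK datum, and showed that this datum determines the
Siegel series \cite{IK2}.

The Siegel series is one instance of the local density $\alpha(L,L')$ of a pair
of quadratic lattices. Another is $\alpha(L,L)$, the local factor of the mass
formula. Cho asked whether extended GK data govern local densities in general,
and proved the following for the second instance.

\begin{theorem}[{\cite[Theorem 1.2]{Cho2}}]\label{main}
Let $L$ and $M$ be quadratic lattices over an unramified finite extension of
$\ZZ_2$, and let $L=\bigoplus_i L_i$ be a Jordan splitting. Suppose that
\[
\left\{
\begin{array}{l}
\GK(L\oplus -L)=\GK(M\oplus -M);\\[2pt]
\EGK(L\cap 2^iL^\sharp)^{\leq 1}=\EGK(M\cap 2^iM^\sharp)^{\leq 1}
\quad\text{whenever } L_i\neq 0.
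\end{array}\right.
\]
Then $\alpha(L,L)=\alpha(M,M)$.
\end{theorem}

Here, as in \cite[Section 4.3]{Cho2}, the forms on $L\cap 2^iL^\sharp$ and
$M\cap 2^iM^\sharp$ are divided by $2^i$.

The proof in \cite{Cho2} has two large inputs. One is the density formula of
\cite{Cho1}, which requires a smooth model of the orthogonal group and the
structure of its special fibre. The other is the theory of reduced forms and
admissible involutions of \cite{IK1}. More general results are available on both
sides. Cho, Lee and Lee \cite{CLL} have recently found a density formula over
every dyadic field, again through smooth models, and \cite{CIKLY} computes the
whole extended GK datum over unramified dyadic fields, building on \cite{IK1}.

The purpose of this paper is to prove Theorem \ref{main} without any of these
results. We use only Jordan splittings, Hensel's lemma, and the basic facts on
quadratic forms over a finite field. There are three steps.
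\begin{enumerate}
\item The density is a function of the ranks $n_i$ and the parity types
$t_i\in\{0,1\}$ of the $L_i$, multiplied by $\prod_i 2/(1+g_i)$, where $g_i$ is
a Gauss sum of $L\cap 2^iL^\sharp$ (Theorem \ref{density}). In this shape the
formula needs no division of the $L_i$ into free and bound subtypes, and a short
induction proves it.
\item If $\GK(L\oplus -L)=(a_1,\dots,a_{2n})$, a bound for Gram determinants
gives
\[
\sum_k\max(i+1-a_k,0)=t_i+2\sum_{j<i}(i-j)n_j ,
\]
and this identity determines every $n_i$ and $t_i$ (Proposition \ref{double}).
\item The rank and the last sign of $\EGK(L\cap 2^iL^\sharp)^{\leq1}$ then
determine $g_i$ (Proposition \ref{trunc}).
\end{enumerate}

Let us say what is owed to earlier work. The division into these three steps
follows \cite{Cho2}, where the value of $\GK(L\oplus -L)$ and the link between
truncated data and residual quadratic spaces were found by means of reduced
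forms. Theorem \ref{density} is a form of a known formula, due to Watson
\cite{Wa} and Conway and Sloane \cite{CS} over $\ZZ_2$ and to Cho \cite{Cho1}
over unramified extensions. Computing densities by removing unimodular summands
is classical (see \cite[Chapter 5]{Ki}), and Fiori \cite{Fi} removes a maximal
even one, as we do. The argument closest to our first step is that of Brandhorst
and Veniani \cite[Section 3]{BV}. They work over $\ZZ_2$, remove a whole Jordan
component using Kneser's form of Witt's theorem, and check eight cases. Gauss
sums also occur in \cite{CLL}, in the study of component groups. What we
contribute is the arrangement of the induction around the factors $1+g_i$, and
the direct proofs of steps (2) and (3).

Section \ref{sec:not} collects the definitions. Section \ref{sec:den} carries
out step (1). Section \ref{sec:gk} carries out steps (2) and (3) and concludes
the proof.

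\section{Notation and definitions}\label{sec:not}

\subsection{Notation}
\begin{itemize}
\item $F$ is an unramified finite extension of $\QQ_2$, with ring of integers
$\frko$, valuation $\ord$, and residue field $\frkk=\frko/2\frko$ of order $q$.

\item For $b$ in $\frko$ or $\frkk$, put
$\psi(b)=(-1)^{\mathrm{Tr}_{\frkk/\mathbb F_2}(b\bmod 2)}$. The kernel of $\psi$
on $\frkk$ is $\{z+z^2\mid z\in\frkk\}$. Since $(1+2z)^2=1+4(z+z^2)$, Hensel's
lemma shows that
\begin{equation}\label{squares}
\text{the squares in $1+2\frko$ are the elements $1+4b$ with $b\in\frko$ and
$\psi(b)=1$.}
\end{equation}
In particular $1+8\frko$ consists of squares.

\item A \emph{quadratic lattice} is a free $\frko$-module $L$ of finite rank
with a quadratic form $Q\colon L\to\frko$ which is nondegenerate over $F$. We
put $\ip xy=\frac12(Q(x+y)-Q(x)-Q(y))$. The scale $\bfs(L)=\ip LL$, the dual
$L^\sharp$ and the word \emph{unimodular} refer to this pairing. We write
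$\oplus$ for orthogonal sums, $L(c)$ for $(L,cQ)$, and $-L$ for $L(-1)$. If
$\bfs(L)\subset\frko$, every unimodular sublattice is an orthogonal summand.

\item Let $\bfs(A)\subset\frko$. Then $Q\bmod 2$ is additive, so it is the
square of a linear form on $A/2A$. Hence
\[
A^\ev=\{x\in A\mid Q(x)\in2\frko\}
\]
is a sublattice of index $q^{t(A)}$ with $t(A)\in\{0,1\}$, and $A$ has a basis
in which all vectors but the first $t(A)$ lie in $A^\ev$. We call $A$
\emph{even} if $t(A)=0$. The space $\bar A=A^\ev/2A^\ev$ carries the quadratic
form $\bar Q=\frac12Q\bmod 2$, whose polar form is the alternating form
$\ip xy\bmod 2$. The \emph{radical} of $\bar A$ is that of the polar form.

\item A Jordan splitting is written $L=\bigoplus_{i\in\ZZ}L_i$, where
$L_i=U_i(2^i)$ and $U_i$ is unimodular or zero. The numbers $n_i=\rank U_i$ and
$t_i=t(U_i)$ depend only on $L$ \cite[91:9]{OM2}. Since $Q(L)\subset\frko$, we
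have $n_i=0$ for $i<-1$ and $t_{-1}=0$. We put
\begin{equation}\label{Ai}
A_i=A_i(L)=(L\cap2^iL^\sharp,\,2^{-i}Q)\cong\bigoplus_jU_j(2^{|i-j|}).
\end{equation}
Thus $\bfs(A_i)\subset\frko$ and $t(A_i)=t_i$.
\end{itemize}

\subsection{The Gross-Keating invariant and the extended GK datum}

\begin{definition}[{\cite[Definitions 0.1 and 0.2]{IK1}}]
Integers $a_1,\dots,a_n\geq0$ are \emph{weights} for a basis $e_1,\dots,e_n$ of
$L$ if
\[
\ord Q(e_k)\geq a_k,\qquad \ord(2\ip{e_k}{e_l})\geq(a_k+a_l)/2
\qquad\text{for all } k,l.
\]
The invariant $\GK(L)$ is the lexicographically greatest non-decreasing sequence
of weights, taken over all bases. A basis with weights $\GK(L)$ is
\emph{optimal}.
\end{definition}

If $T$ has rank $2m$, let $\zeta(T)$ be $1$, $-1$ or $0$ according as
$F(\sqrt{(-1)^m\det T})/F$ is trivial, unramified quadratic, or ramified. In
particular $\zeta(0)=1$. If $T$ has rank $2m+1$, let $\zeta(T)$ be $1$ if
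$T\otimes F$ has Witt index $m$, and $-1$ otherwise. These are the invariants
$\xi$ and $\eta$ of \cite{IK1}.

\begin{definition}[\cite{IK1}, \cite{Cho2}]\label{def:egk}
Let $(e_k)$ be an optimal basis of $L$, let $\GK(L)=(a_k)$, and let $L^{\leq a}$
be the span of the $e_k$ with $a_k\leq a$. The datum $\EGK(L)$ lists the
distinct entries $a$ of $\GK(L)$, their multiplicities, and the signs
$\zeta(L^{\leq a})$. The \emph{truncated} datum is
$\EGK(L)^{\leq1}=\EGK(L^{\leq1})$.
\end{definition}

These data do not depend on the optimal basis \cite[Theorems 0.3 and 0.4]{IK1}.
In \cite{Cho2} the truncation is taken in a basis giving a reduced form, and
such a basis is optimal \cite[Corollary 5.1]{IK1}. We quote these facts only to
identify the definitions. Our argument applies to any optimal basis, and uses
only that $\EGK(L)^{\leq1}$ records the rank of $L^{\leq1}$ (the sum of the
multiplicities) and $\zeta(L^{\leq1})$ (the last sign).

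\subsection{The local density}
Let $J$ have rank $r\leq\rank L$, and give $\Hom(J,L)$ the Haar measure of total
mass $1$. The local density is
\[
\alpha(J,L)=\lim_{N\to\infty}q^{Nr(r+1)/2}
\vol\{\phi\in\Hom(J,L)\mid Q(\phi x)\equiv Q(x)\bmod 2^N\text{ for all }x\in J\}.
\]
This is the definition of \cite[Section 2.4]{Cho2}, written without matrices.
The density $\beta(L)$ of that paper is $\frac12\alpha(L,L)$.

\section{The local density of a single quadratic lattice}\label{sec:den}

\subsection{Gauss sums}
A quadratic space $W$ over $\frkk$ with zero radical has even dimension $r=2m$.
It is either a sum of hyperbolic planes (sign $\epsilon=1$), or such a sum
together with the norm form of $\mathbb F_{q^2}/\frkk$ (sign $\epsilon=-1$).
With $P_m=\prod_{j=1}^m(1-q^{-2j})$, the classical order formulas read
\begin{equation}\label{orders}
\#\mathrm{Sp}(W)=q^{r(r+1)/2}P_m,\qquad
\#\mathrm O(W)=q^{r(r-1)/2}P_m\cdot\frac2{1+\epsilon q^{-m}}.
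\end{equation}

For a lattice $A$ with $\bfs(A)\subset\frko$, let $g(A)$ be the mean value of
$\psi\circ\bar Q$ on $\bar A$. The zero vector contributes $1$, so $g(A)>-1$.
For any $L$ we put $g_i(L)=g(A_i(L))$.

\begin{lemma}\label{gauss}
\begin{enumerate}
\item If $\bar Q$ is not zero on the radical of $\bar A$, then $g(A)=0$.
\item If $E$ is even unimodular of rank $2m$ and $\bar E$ has sign $\epsilon$,
then $g(E)=\epsilon q^{-m}$.
\item $g_i(L)=(1-t_{i-1})(1-t_{i+1})\,g(U_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the radical contains a vector $v$ with $\psi(\bar Q(v))=-1$, and
translation by $v$ changes the sign of $\psi\circ\bar Q$. In (2), the mean value
is $q^{-1}$ on a hyperbolic plane and $(1-(q+1))/q^2=-q^{-1}$ for the norm form.
For (3), note that $g(A\oplus A')=g(A)g(A')$ when $A'$ is even, and apply this
to \eqref{Ai}. A summand with $j\neq i$ has zero polar form. It has
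$\bar Q\neq0$ exactly when $|i-j|=1$ and $t_j=1$, and then (1) applies.
\end{proof}

\subsection{Splitting off a unimodular summand}
The first lemma is the usual form of Hensel's lemma for isometries.

\begin{lemma}\label{hensel}
Let $E$ be even unimodular of rank $r$, and let $\bfs(A)\subset\frko$. Every
linear map $\bar E\to\bar A$ preserving $\bar Q$ lifts to an isometric embedding
$E\to A^\ev$. If such maps form a proportion $\rho$ of $\Hom(\bar E,\bar A)$,
then $\alpha(E,A)=q^{r(r+1)-r\,t(A)}\rho$.
\end{lemma}

\begin{proof}
A map $\phi$ preserving $Q$ modulo $4$ has its image in $A^\ev$, so these maps
have volume $q^{-r\,t(A)}\rho$. Suppose that $\phi$ preserves $Q$ modulo $2^N$,
with $N\geq2$. For $\delta\in\Hom(E,A^\ev)$,
\[
Q(\phi x+2^{N-1}\delta x)\equiv Q(\phi x)+2^N\ip{\phi x}{\delta x}
\pmod{2^{N+1}}.
\]
The linear map sending $\delta$ to $\ip{\phi x}{\delta x}\bmod2$ is onto the
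space of quadratic forms on $\bar E$, because $\delta=\phi\gamma$ gives
$\ip x{\gamma x}$ and $E$ is unimodular. So a proportion $q^{-r(r+1)/2}$ of the
maps $\phi+2^{N-1}\delta$ preserve $Q$ modulo $2^{N+1}$. Both assertions follow.
\end{proof}

In particular an even unimodular lattice $E$ of rank $2m$ is determined by
$\bar E$. Let $H=(\frko^2,2xy)$, and let $\mathrm N$ be the norm of the
unramified quadratic extension $F'/F$. According to the sign $\epsilon$ of
$\bar E$,
\begin{equation}\label{even}
E\cong H^m\quad(\epsilon=1),\qquad
E\cong H^{m-1}\oplus(\frko_{F'},2\mathrm N)\quad(\epsilon=-1).
\end{equation}

Cancellation laws of the following kind go back to O'Meara \cite{OM1} and his
predecessors. The two cases we need have short proofs.

\begin{lemma}\label{split}
Let $L=J\oplus K$ have rank $n$ and scale $\frko$, with $J$ unimodular of rank
$r$. Assume that
\[
\text{\textup{(a)} $J$ is even,}\qquad\text{or}\qquad
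\text{\textup{(b)} $r=1$ and $\ip{L^\ev}{L^\ev}\subset2\frko$.}
\]
Then every sublattice $J'\cong J$ of $L$ has orthogonal complement isometric to
$K$, and
\[
\alpha(L,L)=q^{r(n-r)}\,\alpha(J,L)\,\alpha(K,K).
\]
\end{lemma}

\begin{proof}
Assume (a). By \eqref{even}, $-J\oplus J\cong H^r$. After adding $-J$, it is
therefore enough to cancel one copy of $H$. Call $(x,y)$ a \emph{pair} if
$Q(x)=Q(y)=0$ and $\ip xy$ is a unit. The complement of a pair is isometric to
$x^\perp/\frko x$ and to $y^\perp/\frko y$, so pairs with a common vector have
isometric complements. Let $(x,y)$ and $(x',y')$ be pairs. If a vector of the
first forms a pair with a vector of the second, we are done. Otherwise the four
mixed products lie in $2\frko$, and
\[
z=y+y'-\frac{\ip y{y'}}{\ip x{y+y'}}\,x
\]
forms a pair with both $x$ and $x'$.

Assume (b). Write $J=\frko e$ and $J'=\frko e'$ with $Q(e)=Q(e')$, and put
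$v=e-e'$. Since $\ip e{e-e'}+\ip e{e+e'}=2Q(e)$, we may choose the sign of $e'$
so that $\ord\ip ev\leq1$. Now $Q(v)=2\ip ev$, so $v\in L^\ev$. As
$L=\frko e+L^\ev$, we get $\ip Lv\subset\ip ev\frko$. Hence the reflection
$x\mapsto x-\ip xv\ip ev^{-1}v$ preserves $L$, and it sends $e$ to $e'$.

For the formula, let $N\geq3$ and fix $\phi|_J$ preserving $Q$ modulo $2^N$. Its
image $J'$ is isometric to $J$, by Lemma \ref{hensel} or \eqref{squares}. So
$L=J'\oplus K'$ with $K'\cong K$. Write $\phi|_K=(\phi_1,\phi_2)$ accordingly.
The condition $2\ip{\phi J}{\phi K}\subset2^N\frko$ says that
$\phi_1\equiv0\bmod2^{N-1}$, which has volume $q^{-(N-1)r(n-r)}$. Given this,
$\phi$ preserves $Q$ modulo $2^N$ if and only if $\phi_2\colon K\to K'$ does.
Multiply the three volumes by $q^{Nn(n+1)/2}$ and let $N\to\infty$.
\end{proof}

\subsection{The formula}
Put
\begin{gather*}
\nu(L)=\sum_i(i+1)\,n_i\Bigl(\frac{n_i+1}2+\sum_{j>i}n_j\Bigr),\qquad
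C(L)=\prod_i\frac{P_{\lfloor(n_i-t_i)/2\rfloor}}
{\bigl(2q^{\,n_i-1+t_{i+1}}\bigr)^{t_i}},\\
\Gamma(L)=\prod_i\frac2{1+g_i(L)}.
\end{gather*}
The products run over all $i\in\ZZ$, and almost all factors are $1$. Note that
$\nu(L)$ and $C(L)$ depend only on the $n_i$ and the $t_i$.

\begin{theorem}\label{density}
We have $\alpha(L,L)=q^{\nu(L)}\,C(L)\,\Gamma(L)$.
\end{theorem}

\begin{proof}
We use induction on $n=\rank L$. Both sides are $1$ for $n=0$. Doubling $Q$
multiplies both sides by $q^{n(n+1)/2}$, so we may assume $\bfs(L)=\frko$. For a
splitting $L=J\oplus K$ as in Lemma \ref{split}, we have
$\nu(L)-\nu(K)=r(n-r)+r(r+1)/2$. It therefore suffices to find such a splitting
with $r>0$ and
\begin{equation}\label{step}
\alpha(J,L)=q^{r(r+1)/2}\cdot\frac{C(L)}{C(K)}\cdot\frac{\Gamma(L)}{\Gamma(K)}.
\end{equation}

Write $L=E\oplus D$ with $E$ even unimodular of the largest possible rank. Then
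$\ip{D^\ev}{D^\ev}\subset2\frko$, since two vectors of $D^\ev$ with unit product
would span an even unimodular plane. If $D_0$ is a unimodular Jordan component
of $D$, the nondegenerate bilinear space $D_0/2D_0$ thus has a totally isotropic
subspace of codimension $t_0$. Hence $t_0\leq\rank D_0\leq2t_0$, and one of the
following three cases occurs. In each we compute $\Gamma(L)/\Gamma(K)$ by Lemma
\ref{gauss}(3).

\smallskip
\emph{Case 1: $E\neq0$.} Take $J=E$, $K=D$ and $r=2m$. Then $L$ and $K$ have the
same $t_i$, and
\[
\frac{C(L)}{C(K)}=q^{-rt_0}P_m,\qquad
\frac{\Gamma(L)}{\Gamma(K)}=\frac{1+g(K)}{1+g(J)g(K)}.
\]
The polar form vanishes on $\bar K$, so there $\bar Q=\ell^2$ for a linear form
$\ell$. A map $(\phi_1,\phi_2)\colon\bar J\to\bar L=\bar J\oplus\bar K$
preserves $\bar Q$ if and only if
\[
\bar Q-\bar Q\circ\phi_1=(\ell\circ\phi_2)^2.
\]
If $\ell=0$, then $g(K)=1$ and the condition is $\phi_1\in\mathrm O(\bar J)$.
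The proportion of such maps is $\rho=q^{-r^2}\#\mathrm O(\bar J)$. If
$\ell\neq0$, then $g(K)=0$. The left side is the square of a linear form exactly
when $\phi_1\in\mathrm{Sp}(\bar J)$, and it then prescribes $\ell\circ\phi_2$.
So $\rho=q^{-r^2-r}\#\mathrm{Sp}(\bar J)$. In both cases \eqref{orders} and
Lemma \ref{gauss}(2) give $\rho=q^{-r(r+1)/2}P_m\Gamma(L)/\Gamma(K)$, and Lemma
\ref{hensel} gives \eqref{step}.

\smallskip
\emph{Case 2: $E=0$ and $n_0=1$.} Take $J=L_0=\frko e$, with $e$ scaled so that
$a=Q(e)\equiv1\bmod2$. We have $g_{-1}(L)=g_1(L)=0$ and $g_{-1}(K)=1$, and the
other $g_i$ of $L$ and $K$ agree. Thus
\[
\frac{C(L)}{C(K)}=\frac1{2q^{t_1}},\qquad
\frac{\Gamma(L)}{\Gamma(K)}=2(1+g_1(K)).
\]
For $y\in K$ and $N\geq3$, the congruence $Q(\lambda e+y)\equiv a\bmod2^N$ reads
$\lambda^2\equiv u$, where $u=1-Q(y)/a\in1+2\frko$. If $u$ is a square, the
solutions are $\lambda\equiv\pm\sqrt u\bmod2^{N-1}$, of volume $2q^{1-N}$.
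Otherwise there are none. By \eqref{squares}, $u$ is a square exactly when
$Q(y)\in4\frko$ and $\psi(Q(y)/4)=1$. Since $A_1(K)=(K,\frac12Q)$, these $y$
have volume $q^{-t_1}(1+g_1(K))/2$. Hence $\alpha(J,L)=q^{1-t_1}(1+g_1(K))$,
which is \eqref{step}.

\smallskip
\emph{Case 3: $E=0$ and $n_0=2$.} Since $t_0=1$, we can write
$L=\frko e\oplus\frko f\oplus R$ with $\bfs(R)\subset2\frko$ and
$a=Q(e)\equiv Q(f)\equiv1\bmod2$. Take $J=\frko e$ and put $Q(e+f)=2c$. Then
$C(L)/C(K)=q^{-1}$, and $g_i(L)=g_i(K)$ for $i\neq0$. Moreover $g_0(K)=1-t_1$,
while $g_0(L)$ is $0$ if $c$ is a unit and $1-t_1$ if not. So \eqref{step}
asserts that
\begin{equation}\label{case3}
\alpha(J,L)=
\begin{cases}
2&\text{if $t_1=0$ and $c$ is a unit},\\
1&\text{otherwise}.
\end{cases}
\end{equation}
The vectors $x$ with $Q(x)\equiv a\bmod2$ form the coset $e+L^\ev$, of volume
$q^{-1}$. Write them as $x=(1+2\lambda)e+\mu(e+f)+y$ with
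$\lambda,\mu\in\frko$ and $y\in R$. Then
\[
h:=\tfrac12(Q(x)-a)=a\mu+c\mu^2+\tfrac12Q(y)+2a\lambda(1+\lambda+\mu).
\]
As $\partial h/\partial\mu$ is a unit, the volume of $\{h\equiv0\bmod2^{N-1}\}$
is $q^{2-N}$ times that of $\{h\equiv0\bmod2\}$. Modulo $2$, the function $h$ is
the additive map $\mu+c\mu^2+\frac12Q(y)$. If $I\subset\frkk$ is its image, then
$\alpha(J,L)=q^N\cdot q^{-1}\cdot q^{2-N}/\#I=[\frkk:I]$. The map is onto if
$t_1=1$ or $c\in2\frko$. Otherwise $I$ is the image of $\mu\mapsto\mu+c\mu^2$ on
$\frkk$, whose kernel has order $2$. This proves \eqref{case3}.
\end{proof}

\section{Reformulation in terms of Gross-Keating invariants}\label{sec:gk}

\subsection{The invariant $\GK(L\oplus -L)$}
The next lemma combines the bound for the full determinant noted after
\cite[Definition 0.1]{IK1} with the classical observation behind the
half-discriminant in odd rank.

\begin{lemma}\label{minor}
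Let $a_1\leq a_2\leq\cdots$ be weights for a basis $(e_k)$ of a lattice of rank
at least $r$. For any vectors $x_1,\dots,x_r$ of the lattice,
\[
\ord\det(2\ip{x_k}{x_l})\geq a_1+\dots+a_r,
\]
and the inequality is strict if $r$ is odd.
\end{lemma}

\begin{proof}
Let $G=(2\ip{e_k}{e_l})$. By the Cauchy-Binet formula the determinant is
$\sum_{I,I'}p_Ip_{I'}\det G_{II'}$, where $I$ and $I'$ run over sets of $r$
indices and $p_I\in\frko$. Each monomial of $\det G_{II'}$ has order at least
$\frac12(\sum_Ia_k+\sum_{I'}a_k)\geq a_1+\dots+a_r$.

The terms $(I,I')$ and $(I',I)$ are equal. So are the terms of $\det G_{II}$
given by a permutation and by its inverse. Pairing them gains a factor $2$, and
leaves only the terms of $\det G_{II}$ given by involutions. If $r$ is odd, an
involution has a fixed point $k$, and $G_{kk}=2Q(e_k)$ has order greater than
$a_k$.
\end{proof}

For a sequence $\ua=(a_k)$ and $i\in\ZZ$, put $f_i(\ua)=\sum_k\max(i+1-a_k,0)$.

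\begin{proposition}\label{double}
Let $\ua=\GK(L\oplus -L)$ and $d_i=\sum_{j<i}(i-j)n_j$. Then
\[
f_i(\ua)=2d_i+t_i\qquad\text{for all } i\in\ZZ.
\]
Hence $\ua$ determines every $t_i$ and $d_i$, and so every
$n_i=d_{i+1}-2d_i+d_{i-1}$.
\end{proposition}

\begin{proof}
Take a basis of $\bigoplus_{j<i}(L_j\oplus -L_j)$ and, if $t_i=1$, add a vector
$x\in L_i$ with $\ord Q(x)=i$. This gives $r=t_i+2\sum_{j<i}n_j$ vectors, for
which the determinant in Lemma \ref{minor} has order $r(i+1)-2d_i$. Since $r$ is
odd when $t_i=1$, the lemma yields
\begin{equation}\label{lower}
f_i(\ua)\geq\sum_{k\leq r}(i+1-a_k)\geq2d_i+t_i.
\end{equation}

Next we construct weights which attain this bound. Choose a basis $(e_k)$ of
$U_j$ in which all vectors but the first $t_j$ lie in $U_j^\ev$, and let
$(e_k^*)$ be the dual basis of $U_j$. The vectors $x_k=(e_k,0)$ and
$y_k=(e_k^*,e_k^*)$ form a basis of $L_j\oplus -L_j$ with
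\[
\ip{x_k}{x_l}\in2^j\frko,\qquad\ip{x_k}{y_l}=2^j\delta_{kl},\qquad
\ip{y_k}{y_l}=0.
\]
So we may give each of them the weight $j+1$, except that $x_1$ gets $j$ and
$y_1$ gets $j+2$ when $t_j=1$. This exception raises $f_j$ by $1$ and changes no
other $f_i$. Collecting these bases for all $j$ and sorting, we obtain
non-decreasing weights $\ub$ for $L\oplus -L$ with $f_i(\ub)=2d_i+t_i$ for all
$i$.

If $\ua\neq\ub$, then $a_k>b_k$ at the first place where they differ, by the
maximality of $\ua$. For $i=b_k$ this gives $f_i(\ua)<f_i(\ub)$, contrary to
\eqref{lower}. Hence $\ua=\ub$.
\end{proof}

\subsection{The truncated datum}

\begin{proposition}\label{trunc}
Let $\bfs(A)\subset\frko$, let $T=A^{\leq1}$ be formed from any optimal basis,
and put $m=\rank T-t(A)$. Then
\[
g(A)=
\begin{cases}
\zeta(T)\,q^{-m/2}&\text{if $m$ is even},\\
0&\text{if $m$ is odd}.
\end{cases}
\]
\end{proposition}

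\begin{proof}
Let $e_1,\dots,e_n$ be the optimal basis, $\GK(A)=(a_k)$ and $t=t(A)$. We write
repeated entries of a sequence as exponents. A basis whose last $n-t$ vectors
lie in $A^\ev$ has weights $(0^t,1^{n-t})$, and $a_1\geq1$ forces $t=0$. So
$\GK(A)$ has exactly $t$ zeros, and therefore exactly $m$ ones.

Let $E$ be the span of the $e_k$ with $a_k=1$. Call $v\in A^\ev$ \emph{null} if
$Q(v)\in4\frko$ and $\ip v{A^\ev}\subset2\frko$. The vectors
$2^te_1,e_2,\dots,e_n$ form a basis of $A^\ev$, and those outside $E$ are null.
This is clear for $2e_1$ when $t=1$. For $a_k\geq2$ it holds because
$\ord(2\ip{e_k}{e_l})\geq3/2$ for $l>t$. Consequently $g(A)$ is the mean value
of $\psi\circ\bar Q$ on $\bar E=E/2E$.

We claim that $\bar Q$ vanishes at no nonzero vector of the radical of $\bar E$.
Otherwise, after changing the basis of $E$, its last vector is null. In the new
basis of $A$, the last $n-t$ vectors lie in $A^\ev$ and the last $n-t-m+1$ are
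null. Since $\bfs(A)\subset\frko$, this basis has weights
$(0^t,1^{m-1},2^{n-t-m+1})$, which contradicts the maximality of $\GK(A)$.

On the radical, $\bar Q$ is the square of a linear form, so by the claim the
radical has dimension at most $1$. This dimension is congruent to $m$ modulo
$2$, as the polar form is alternating. If $m$ is odd, Lemma \ref{gauss}(1) now
gives $g(A)=0$.

If $m$ is even, then $E$ is even unimodular and $g(A)=\epsilon q^{-m/2}$, where
$\epsilon$ is the sign of $\bar E$. Either $T=E$, or $T=E\oplus\frko w$ with
$Q(w)$ a unit. In both cases \eqref{even} gives $\zeta(T)=\epsilon$. In the
second case we use that $2\mathrm N(x)+Q(w)z^2$ is anisotropic, because nonzero
values of its two terms have orders of opposite parity.
\end{proof}

\subsection{Final result}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{double}, the lattices $L$ and $M$ have the same $n_i$ and
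$t_i$ for all $i$. If $n_i\neq0$, then $g_i(L)=g_i(M)$ by Proposition
\ref{trunc}, applied to $A_i(L)$ and $A_i(M)$. If $n_i=0$, both numbers equal
$(1-t_{i-1})(1-t_{i+1})$ by Lemma \ref{gauss}(3). Theorem \ref{density} now
gives $\alpha(L,L)=\alpha(M,M)$.
\end{proof}

\begin{remark}
As a check on normalizations, take the forms $x^2+y^2$, $x^2-y^2$, $x^2+2y^2$
and $x^2+4y^2$. Theorem \ref{density} gives $\beta(L)=2q^2$, $q^2$, $2q^3$ and
$q^5$, respectively. These values agree with the formula of Ikeda and Katsurada
for binary forms in the appendix to \cite{Cho2}. That appendix also shows by an
example that Theorem \ref{main} can fail over ramified extensions of $\ZZ_2$.
\end{remark}

\end{document}
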